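\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{multicol}
\usepackage{fullpage}
\usepackage{tikz}

\tikzset{va/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5pt},
vb/.style={circle,draw,fill=black,inner sep=0pt,minimum size=5pt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{Not}[thm]{Notation}

\begin{document}

\title{Generating Simple Near-Bipartite Bricks:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\it brick} is a $3$-connected bicritical graph. It is {\it near-bipartite} if the deletion of some pair $R$ of edges leaves a bipartite matching covered graph. Kothari and Carvalho proved that a simple near-bipartite brick outside eleven explicit families can be reduced to a smaller one, with the same pair $R$, by deleting an edge and bicontracting the vertices of degree two. If $R$ may vary, eight families suffice.

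\smallskip
Their proof rests on a strong form of Kothari's generation theorem for near-bipartite bricks, and on several results of Carvalho, Lucchesi and Murty. We give a short proof that needs only Hall's Theorem. Near-bipartite bricks are characterized by a single submodular inequality, and we argue throughout with the sets that satisfy it with equality.
\end{abstract}

\tableofcontents

\bigskip
This paper gives a new proof of the main theorem of Kothari and Carvalho \cite{kc20}. The first section states the theorem, and describes what is new in the proof and what is borrowed. No familiarity with \cite{kc20} is assumed.

\section{Brick Generation}

Graphs are loopless, and may have multiple edges. A connected graph of order at least two is {\it matching covered} if every edge is in a perfect matching. A graph is {\it bicritical} if deleting any two vertices leaves a graph with a perfect matching. We define a {\it brick} to be a $3$-connected bicritical graph; Edmonds, Lov\'asz and Pulleyblank \cite{elp82} showed that this agrees with the definition by tight cuts.

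To {\it bicontract} a vertex of degree two is to contract both of its edges. For an edge $e$ of a brick $G$, the {\it retract} of $G-e$ results from bicontracting the (at most two) vertices of degree two. The edge $e$ is {\it thin} if $G-e$ is matching covered and its retract is a brick.\footnote{In \cite{kc20} a thin edge is also required to be $b$-invariant. This is automatic, since a bicontraction is a tight cut contraction whose companion contraction is bipartite.} If $G$ and the retract are both simple, a thin edge is {\it strictly thin}.

By a theorem of Carvalho, Lucchesi and Murty \cite{clm06}, the only bricks without thin edges are $K_4$, the triangular prism $\overline{C_6}$ and the Petersen graph. Norine and Thomas \cite{noth07} determined the simple bricks without strictly thin edges, and McCuaig \cite{mccu01} had earlier solved the corresponding problem for braces.

\subsection{Near-Bipartite Bricks}

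A pair $R:=\{\alpha,\beta\}$ of edges of a brick $G$ is a {\it removable doubleton} if $H:=G-R$ is bipartite and matching covered. We then call $G$ {\it near-bipartite}, or an {\it $R$-brick} when $R$ is fixed. As $G$ is nonbipartite and matching covered, each colour class of $H$ contains both ends of one edge of $R$.

An edge $e$ of $H$ is {\it $R$-compatible} if $G-e$ and $H-e$ are both matching covered. It is {\it (strictly) $R$-thin} if it is $R$-compatible and (strictly) thin. Kothari \cite{koth16,koth19} proved the $R$-thin Edge Theorem: only $K_4$ and $\overline{C_6}$, among $R$-bricks, have no $R$-thin edge.

\subsection{Families of $R$-bricks free of Strictly $R$-thin Edges}

The exceptional bricks of \cite{kc20} are assembled from two kinds of bipartite matching covered graphs, shown in Figure~\ref{fig:pieces}.

\medskip\noindent
{\sc Ladders.} A {\it ladder} consists of disjoint paths $x_0\dots x_j$ and $y_0\dots y_j$, with $j\ge2$, and the {\it rungs} $x_iy_i$ for $0\le i\le j$. The first and last rungs are {\it external}, and the others are {\it internal}.

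\medskip\noindent
{\sc Partial Biwheels.} A {\it partial biwheel} consists of a path $x_0\dots x_{2j+1}$, with $j\ge1$, and two {\it hubs}: $u$, joined to every $x_i$ with $i$ even, and $w$, joined to every $x_i$ with $i$ odd. Its {\it external} edges are $ux_0$ and $wx_{2j+1}$.

\medskip
In both cases we write the external edges as $au$ and $bw$, where $a$ and $w$ are in the same colour class, and where $u,w$ are the hubs if there are any. Subscripts are added when needed. The partial biwheel of order six is a ladder with the same external edges.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}
\draw (0,0)--(3,0) (0,1.6)--(3,1.6);
\foreach \i in {0,1,2,3} {\draw (\i,0)--(\i,1.6);}
\node[va,label=left:$a$] at (0,0){}; \node[vb] at (1,0){};
\node[va] at (2,0){}; \node[vb,label=right:$b$] at (3,0){};
\node[vb,label=left:$u$] at (0,1.6){}; \node[va] at (1,1.6){};
\node[vb] at (2,1.6){}; \node[va,label=right:$w$] at (3,1.6){};
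\begin{scope}[xshift=6cm,yshift=0.8cm]
\draw (0,0)--(5,0);
\foreach \i in {0,2,4} {\draw (\i,0)--(2.5,1);}
\foreach \i in {1,3,5} {\draw (\i,0)--(2.5,-1);}
\node[va,label=left:$a$] at (0,0){}; \node[vb] at (1,0){};
\node[va] at (2,0){}; \node[vb] at (3,0){};
\node[va] at (4,0){}; \node[vb,label=right:$b$] at (5,0){};
\node[vb,label=above:$u$] at (2.5,1){}; \node[va,label=below:$w$] at (2.5,-1){};
\end{scope}
\end{tikzpicture}
\caption{A ladder and a partial biwheel}
\label{fig:pieces}
\end{figure}

Let $K_1$ and $K_2$ be disjoint graphs, each a ladder or a partial biwheel.

\medskip\noindent
{\sc Truncated Biwheels, Prisms and M\"obius Ladders.} Add the edges $a_1w_1$ and $b_1u_1$ to $K_1$. The result is a {\it truncated biwheel} if $K_1$ is a partial biwheel. If $K_1$ is a ladder, it is a {\it prism} or a {\it M\"obius ladder} according as the number of rungs is odd or even. The complete graph $K_4$ also counts as a M\"obius ladder.

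\medskip\noindent
{\sc Staircases and Pseudo-Biwheels.} Add to $K_1$ two vertices $a_2,b_2$ and the edges $a_1a_2$, $u_1a_2$, $b_1b_2$, $w_1b_2$, $a_2b_2$. This gives a {\it staircase} if $K_1$ is a ladder, and a {\it pseudo-biwheel} otherwise.

\medskip\noindent
{\sc Families of Types I and II.} Add the edges $a_1a_2$ and $b_1b_2$ to $K_1\cup K_2$. For {\it type~I}, identify $u_1$ with $u_2$ and $w_1$ with $w_2$. For {\it type~II}, add instead the edges $u_1w_2$ and $w_1u_2$, and regard a piece of order six as a ladder. The result is a {\it double biwheel}, a {\it laddered biwheel} or a {\it double ladder} of that type, according as two, one or none of the pieces are partial biwheels.

\medskip
We can now state the theorem of \cite{kc20}. We have added its last sentence for use in deducing Theorem~\ref{thm:eight}.

\begin{thm}{\sc [Strictly $R$-thin Edge Theorem]}
\label{thm:main}
Every simple $R$-brick $G$ with no strictly $R$-thin edge is in one of these families:
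\begin{multicols}{2}
\begin{enumerate}[(i)]
\item Truncated biwheels
\item Prisms
\item M\"obius ladders
\item Staircases
\item Pseudo-biwheels
\item Double biwheels of type I
\item Double ladders of type I
\item Laddered biwheels of type I
\item Double biwheels of type II
\item Double ladders of type II
\item Laddered biwheels of type II
\end{enumerate}
\end{multicols}
\noindent
Moreover, unless $G$ is in one of (i)--(iii), the four ends of the edges of $R$ are cubic.
\end{thm}

Thus every simple $R$-brick can be generated from a member of these families through a sequence of simple $R$-bricks. When the doubleton is not fixed, the list is shorter \cite{kc20}.

\begin{thm}
\label{thm:eight}
Suppose that a simple near-bipartite brick has no strictly $R$-thin edge for any removable doubleton $R$. Then it is in one of the eight families of Theorem~\ref{thm:main} other than (v), (ix) and (xi).
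\end{thm}

The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{kc20}, which also appears in \cite{koth16}. It invokes the main theorem of \cite{koth19}, a strengthening of the $R$-thin Edge Theorem in terms of the rank and index of an edge, which in turn builds on \cite{clm99} and \cite{clm06}. It also imports the lemmas of Carvalho, Lucchesi and Murty \cite{clm08} on multiple edges in retracts, and a consequence of a lemma of Lov\'asz and Vempala.

None of these results is assumed here. We characterize $R$-bricks by one inequality (Lemma~\ref{lem:surplus}). This yields a single test for an edge to be $R$-thin (Lemma~\ref{lem:good}), in place of separate arguments for removability in $H$, removability in $G$ and thinness. The theorem on rank and index is replaced by the three claims of Section~\ref{sec:descent}.

We do owe several ideas to earlier work. Growing a ladder or a partial biwheel from a thin edge that is not strictly thin is the method of \cite{clm08} and \cite{kc20}, and assembling $G$ from at most two such pieces is the plan of \cite{kc20}. Looking for a better edge inside an obstruction to thinness is the idea behind \cite{clm06} and \cite{koth19}. The uncrossing of neighbourhoods is classical; see \cite{lopl86}. Zhang and Li \cite{zl26} recently applied it to count thin edges in braces, and their paper contains brace counterparts of Lemmas~\ref{lem:critical} and \ref{lem:closure}(i). A form of the necessity half of Lemma~\ref{lem:surplus} appears in Zhang, Lu, Wang and Yuan \cite{zlwy24}.

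\bigskip\noindent
{\bf Organization of this paper:}

\smallskip\noindent
Section~\ref{sec:conf} states the structural result on which the proof turns. Section~\ref{sec:thin} develops the test for $R$-thin edges, and describes the surroundings of an edge that passes it. Section~\ref{sec:properties} proves the structural result, and Section~\ref{sec:final} deduces Theorems~\ref{thm:main} and \ref{thm:eight}.

\section{$R$-configurations}
\label{sec:conf}

\begin{Not}
The colour classes of $H=G-R$ are $A$ and $B$, each of size $n$. We write $\alpha=a_1a_2$ and $\beta=b_1b_2$, with $a_1,a_2\in A$ and $b_1,b_2\in B$. These four vertices are the {\it terminals}, and they form the set $V(R)$. A set of vertices is {\it plain} if it contains no terminal.

The word {\it cubic} always refers to the degree in $G$. Neighbours, adjacency and the neighbourhood $N(X)$ always refer to $H$, and an edge $e$ is {\it removable} if $H-e$ is matching covered. Each statement about $A$ and $B$ will also be used with their roles exchanged.
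\end{Not}

In a simple $R$-brick, the cubic terminals have exactly two neighbours, and all other vertices have at least three. No edge at a cubic terminal is removable.

Let $K$ be a ladder or a partial biwheel in $H$. We call $K$ an {\it $R$-configuration} if its external edges can be labelled $au$ and $bw$, as above and with $a,w\in A$, so that
\begin{enumerate}[(i)]
\item $a$ and $b$ are terminals, and
\item all vertices of $K$, except possibly the {\it free corners} $u$ and $w$, are cubic.
\end{enumerate}
Unlike the definition in \cite{kc20}, this one does not ask any edge to be thin. A vertex of $K$ that is not a free corner has all of its $H$-edges in $K$, and is not a terminal unless it is $a$ or $b$. Since $uw\notin E(K)$, every edge of $K$ has a cubic end.

\begin{thm}{\sc [$R$-configuration Theorem]}
\label{thm:conf}
Let $G$ be a simple $R$-brick of order at least eight with no strictly $R$-thin edge. Then $G$ has an $R$-configuration, and every removable edge of $H$ lies in some $R$-configuration.
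\end{thm}

\subsection{Proof Sketch of Theorem~\ref{thm:main}}

We identify certain sets of vertices that may prevent an edge from being $R$-thin, and call an edge good if it has no such obstruction. A good edge is $R$-thin but not strictly thin, so there are $4$-cycles next to it. These supply further good edges, and we follow them until we reach cubic terminals. Hence every good edge lies in an $R$-configuration.

An $R$-compatible edge outside all $R$-configurations must therefore have an obstruction. We show that it leads to another such edge with a smaller obstruction, except in one situation, where it turns out to lie in an $R$-configuration of order six. This is the main step towards Theorem~\ref{thm:conf}. Finally, no vertex is incident with three non-removable edges, so very little of $G$ lies outside its $R$-configurations. The few possibilities are the eleven families.

\section{$R$-thin Edges}
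\label{sec:thin}

We use Hall's Theorem, and the following standard consequence of it; see \cite[Section~4.1]{lopl86}.

\begin{prop}
\label{prop:hall}
For a bipartite graph $H[A,B]$ with $|A|=|B|\ge2$, the following are equivalent: $H$ is matching covered; $|N(X)|>|X|$ for every nonempty proper subset $X$ of $A$; and $H-a-b$ has a perfect matching for all $a\in A$ and $b\in B$. \qed
\end{prop}

\subsection{Surplus and Critical Sets}

Define the {\it surplus} of a subset $X$ of a colour class by
\[
\sigma(X):=\begin{cases}|N(X)|-|X| & \text{if $X$ is plain,}\\ |N(X)|-|X|+1 & \text{otherwise.}\end{cases}
\]
This is the usual surplus of $X$ in the bipartite graph obtained from $G$ by subdividing $\alpha$ and $\beta$ once each. For subsets $X$ and $X'$ of one class, counting neighbours gives
\begin{equation}
\label{eq:sub}
\sigma(X\cup X')+\sigma(X\cap X')\le\sigma(X)+\sigma(X')-\bigl|\bigl(N(X)\cap N(X')\bigr)-N(X\cap X')\bigr|.
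\end{equation}

\begin{lem}
\label{lem:surplus}
Let $G$ arise from a bipartite graph $H[A,B]$, with $|A|=|B|\ge2$, by adding an edge $\alpha$ within $A$ and an edge $\beta$ within $B$, and let $R:=\{\alpha,\beta\}$. Then $G$ is an $R$-brick if and only if
\begin{equation}
\label{eq:two}
\sigma(X)\ge2\quad\text{for every nonempty proper subset $X$ of $A$ or of $B$.}
\end{equation}
\end{lem}
\begin{proof}
In an $R$-brick, $|N(X)|\ge|X|+1\ge 2$ by Proposition~\ref{prop:hall}. If $X$ is plain, then it can still be matched into $N(X)$ after two vertices of $N(X)$ are deleted, so $|N(X)|\ge|X|+2$.

Conversely, assume (\ref{eq:two}). By Proposition~\ref{prop:hall}, $H$ is matching covered. We must show that $G-s-t$ has a perfect matching and is connected, for any two vertices $s$ and $t$.

Suppose that $s\in A$ and $t\in B$. Then $H-s-t$ has a perfect matching. So the vertex set $C$ of any component of $G-s-t$ satisfies $|C\cap A|=|C\cap B|$. As $N(C\cap A)\subseteq(C\cap B)+t$, the set $C$ contains an end of $\alpha$, by (\ref{eq:two}). Only one component can do so.

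Now suppose, without loss of generality, that $s,t\in B$. By (\ref{eq:two}) and Hall's Theorem, $A-a_1-a_2$ can be matched onto $B-s-t$, and $\alpha$ completes a perfect matching of $G-s-t$. A component not containing $\alpha$ would have $|C\cap A|=|C\cap B|$ and $N(C\cap B)\subseteq C\cap A$, contrary to (\ref{eq:two}).
\end{proof}

{\it From here to the end of Section~\ref{sec:properties}, $G$ is a simple $R$-brick with $n\ge4$.}

\smallskip
A subset $X$ of a colour class is {\it critical} if $\sigma(X)=2$. Such a set is nonempty and proper, and a singleton is critical precisely when its vertex is cubic. An edge $xy$ of $H$, with $x\in X$, is {\it private to} $X$ if $x$ is the only neighbour of $y$ in $X$. Deleting an edge lowers by one the surplus of the sets to which it is private, and changes no other surplus.

\begin{lem}
\label{lem:critical}
Let $X$ and $X'$ be critical subsets of $A$, possibly equal, with $X\cup X'\ne A$.
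\begin{enumerate}[(i)]
\item If $X$ and $X'$ meet, then $X\cup X'$ and $X\cap X'$ are critical. If they are disjoint and $|N(X)\cap N(X')|\ge2$, then $X\cup X'$ is critical.
\item If $xy$ is private to $X$, with $x\in X$ and $|X|\ge2$, then $X-x$ is critical and $N(X-x)=N(X)-y$. Moreover, $X-x$ is plain only if $X$ is plain.
\item If $x\in A-X$ is not a terminal and $N(x)\subseteq N(X)$, then $X=A-x$.
\item If two distinct edges with a common end $v$ are private to $X$ and $X'$, respectively, then $X\cap X'\subseteq\{v\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (i) follows from (\ref{eq:sub}) and (\ref{eq:two}), which also give $N(X\cap X')=N(X)\cap N(X')$ when the sets meet. In (ii), the set loses the vertex $x$ and the neighbour $y$; losing another neighbour, or its last terminal, would violate (\ref{eq:two}). In (iii), we have $\sigma(X+x)=1$.

For (iv), assume that the sets meet. If $v\in A$, both edges are private to the critical set $X\cap X'$, which therefore equals $\{v\}$ by (ii). If $v\in B$, then $v$ is in $N(X)\cap N(X')$ but not in $N(X\cap X')$, which is impossible.
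\end{proof}

Call an edge {\it forced} if it lies in every perfect matching of $H-V(R)$. A perfect matching of $G$ contains both edges of $R$ or neither. So $H-V(R)$ does have a perfect matching, and an edge of $H$ is $R$-compatible if and only if it is removable and not forced. The next lemma puts known facts \cite{clm99,koth19} in the present language.

\begin{lem}
\label{lem:removable}
Let $e=ab$ be an edge of $H$, with $a\in A$.
\begin{enumerate}[(i)]
\item The edge $e$ is non-removable if and only if it is private to a critical subset of $A$ that contains a terminal.
\item The edge $e$ is forced if and only if it is private to a plain critical set $X\subseteq A$ with $b_1,b_2\in N(X)-b$.
\item No vertex is incident with three non-removable edges of $H$.
\end{enumerate}
\end{lem}
\begin{proof}
In view of (\ref{eq:two}), statement (i) is Proposition~\ref{prop:hall} applied to $H-e$, and (ii) is Hall's Theorem applied to $(H-e)-V(R)$. Suppose that three edges at a vertex $v\in B$ are non-removable. Two of the three sets given by (i) contain the same terminal. Their union contains only two neighbours of $v$, so it is not $A$. This contradicts Lemma~\ref{lem:critical}(iv).
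\end{proof}

An edge of $H$ is {\it good} if it is private to no critical set, in either class, that has two or more vertices.

\begin{lem}
\label{lem:good}
Every good edge is $R$-thin. In particular, neither of its ends is a cubic terminal.
\end{lem}
\begin{proof}
Let $e=ab$ be good, with $a\in A$. Suppose that $e$ is non-removable or forced. Take $X$ as in Lemma~\ref{lem:removable}, and put $Y:=(B-N(X))+b$. Then $e$ is private to $Y$, and $N(Y)\subseteq(A-X)+a$. In the first case $|Y|=n-|X|$; in the second, $|Y|=n-|X|-1$ and $Y$ is plain. Either way $Y$ is critical, and $|X|+|Y|\ge3$ contradicts the goodness of $e$. Hence $e$ is $R$-compatible.

In $G-e$, the only sets violating (\ref{eq:two}) are the singletons formed by the cubic ends of $e$. Suppose that $a$ is cubic. By $R$-compatibility, $a$ is not a terminal, and its neighbours $p$ and $q$ in $H-e$ are not both terminals. Bicontract $a$, and place the new vertex $v$ in $B$. A nonempty proper subset $Z$ of a class of the new graph has the same surplus as the following set has in $G-e$:
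\[
\begin{cases}
Z+a & \text{if $Z\subseteq A$ and $p,q\in N(Z)$,}\\
Z-v+p+q & \text{if $v\in Z$,}\\
Z & \text{otherwise.}
\end{cases}
\]
This set is nonempty, proper and different from $\{a\}$, and it equals $\{b\}$ only if $Z$ does. So only $\{b\}$ can still violate (\ref{eq:two}). If $b$ is cubic, we treat it in the same way. Thus the retract satisfies (\ref{eq:two}). Its classes have at least $n-2\ge2$ vertices, so it is an $R$-brick by Lemma~\ref{lem:surplus}.
\end{proof}

\subsection{Multiple Edges in Retracts}

{\it From here to the end of Section~\ref{sec:properties}, we also assume that $G$ has no strictly $R$-thin edge.}

\smallskip
A {\it square of $e$ at $a$} is a $4$-cycle $apwq$ of $H-e$, where $a$ is a cubic end of $e$. Its {\it apex} is $w$. A {\it domino} is a ladder in $H$ with three rungs, whose middle rung has two cubic ends. See Figure~\ref{fig:local}.

\begin{figure}[!ht]
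\centering
\begin{tikzpicture}
\draw (0,0.7)--(1,0.7)--(2,1.4)--(3,0.7)--(2,0)--(1,0.7);
\draw[ultra thick] (0,0.7)--(1,0.7);
\node[vb,label=above:$b$] at (0,0.7){}; \node[va,label=above:$a$] at (1,0.7){};
\node[vb,label=above:$p$] at (2,1.4){}; \node[vb,label=below:$q$] at (2,0){};
\node[va,label=above:$w$] at (3,0.7){};
\node at (1.5,-1.1){(a)};
\begin{scope}[xshift=5cm]
\draw (0,0) rectangle (2.6,1.4); \draw[ultra thick] (1.3,0)--(1.3,1.4);
\node[vb,label=below:$p$] at (0,0){}; \node[va,label=below:$a$] at (1.3,0){};
\node[vb,label=below:$q$] at (2.6,0){};
\node[va,label=above:$c$] at (0,1.4){}; \node[vb,label=above:$b$] at (1.3,1.4){};
\node[va,label=above:$d$] at (2.6,1.4){};
\node at (1.3,-1.1){(b)};
\end{scope}
\begin{scope}[xshift=9.6cm]
\draw (0,0) rectangle (2.6,1.4); \draw (1.3,0)--(1.3,1.4);
\draw[ultra thick] (1.3,0)--(2.6,0);
\node[vb,label=below:$q$] at (0,0){}; \node[va,label=below:$a$] at (1.3,0){};
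\node[vb,label=below:$b$] at (2.6,0){};
\node[va,label=above:$w$] at (0,1.4){}; \node[vb,label=above:$p$] at (1.3,1.4){};
\node[va,label=above:$c$] at (2.6,1.4){};
\node at (1.3,-1.1){(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) A square of $ab$ at $a$; (b) a domino with middle rung $ab$; (c) the domino of Lemma~\ref{lem:cubicsquare}}
\label{fig:local}
\end{figure}

\begin{prop}
\label{prop:multiple}
Every good edge has a square or is the middle rung of a domino. In particular, it has a cubic end.
\end{prop}
\begin{proof}
A good edge $e$ is $R$-thin, so two edges are parallel in the retract of $G-e$. Both are edges of $H$, since $\alpha$ and $\beta$ remain the only edges within their respective classes. If the two share an end in $G$, then their other ends were identified by a bicontraction, and we get a square. Otherwise both pairs of ends were identified, and we get a domino.
\end{proof}

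\begin{lem}
\label{lem:square}
Let $apwq$ be a square of a good edge $ab$ at $a$. Then $w$ is noncubic. For each $y\in\{p,q\}$, either $wy$ is good, or $y$ is a cubic terminal, or
\begin{equation}
\label{eq:trap}
\text{$b$ is cubic, $y$ is not a terminal, and $N(y)-N(b)=\{w\}$.}
\end{equation}
\end{lem}
\begin{proof}
Say $a\in A$. Let $X\subseteq A-a$ be a critical set containing $w$. Then $p,q\in N(X)$. Also $b\in N(X)$, as otherwise $X+a$ would be a critical set to which $ab$ is private. So $X=A-a$, by Lemma~\ref{lem:critical}(iii). It follows that $\{w\}$ is not critical. It also follows that, if $wp$ is private to a critical subset of $A$, then $N(p)=\{a,w\}$, and $p$ is a cubic terminal.

Suppose that $wp$ is private to a critical set $Y\subseteq B$ with $|Y|\ge2$. Then $q\notin Y$. By Lemma~\ref{lem:critical}(ii), $Y-p$ is critical and its neighbourhood $N(Y)-w$ contains $a$. Hence $b\in Y-p$, and $ab$ is private to $Y-p$. As $ab$ is good, $Y-p=\{b\}$. So $b$ is cubic and is not a terminal, and Lemma~\ref{lem:critical}(ii) gives (\ref{eq:trap}) for $y=p$. The case $y=q$ is symmetric.
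\end{proof}

\begin{lem}
\label{lem:cubicsquare}
Let $apwq$ be a square of a good edge $ab$ at $a$, and suppose that $b$ is cubic. Then, up to exchanging $p$ and $q$, the vertex $q$ is a cubic terminal, and there is a domino with rungs $qw$, $ap$ and $bc$, in this order, for some vertex $c$.
\end{lem}
\begin{proof}
We first show that each of $p$ and $q$ is a cubic terminal or satisfies (\ref{eq:trap}). By Lemma~\ref{lem:square} and symmetry, it is enough to consider $p$ when $wp$ is good. As $w$ is noncubic, $wp$ then has a square at $p$. Its apex is a noncubic neighbour of $a$, and so is $q$. Thus $N(p)\subseteq N(q)$, and $p$ is not a terminal. The edge $wq$ has no cubic end, so it is not good. Hence $q$ satisfies (\ref{eq:trap}), and therefore so does $p$.

Since $ab$ is not forced, $p$ and $q$ are not both terminals. Nor do both satisfy (\ref{eq:trap}), since the plain set $\{b,p,q\}$ would then have only four neighbours. So we may assume that $q$ is a cubic terminal and that $p$ satisfies (\ref{eq:trap}). In particular, the apex $w$ is not adjacent to $b$.

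Write $N(b)=\{a,c,d\}$. By (\ref{eq:trap}), $p$ has at least three neighbours, all in $\{a,w,c,d\}$. If it had all four, $bcpd$ would be a square of $ab$ at $b$ with apex adjacent to $a$. The previous paragraph, with $a$ and $b$ exchanged, rules this out. So $N(p)=\{a,w,c\}$, say, which gives the domino.
\end{proof}

\begin{lem}
\label{lem:domino}
An external rung of a domino is good unless one of its ends is a cubic terminal.
\end{lem}
\begin{proof}
Let the rungs be $pc$, $ab$, $qd$, with $a,c,d\in A$, as in Figure~\ref{fig:local}b. By symmetry, suppose that $pc$ is private to a critical set $X\subseteq A$ with $|X|\ge2$. Then $a\notin X$. By Lemma~\ref{lem:critical}(ii), $b$ has a neighbour in $X-c$, so $d\in X$. Now $N(a)\subseteq N(X)$, and $X=A-a$ by Lemma~\ref{lem:critical}(iii). Hence $N(p)=\{a,c\}$, and $p$ is a cubic terminal.
\end{proof}

\subsection{The Biwheel and Ladder Lemmas}

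The next two lemmas correspond to the $R$-biwheel and $R$-ladder Theorems of \cite{kc20}.

\begin{lem}{\sc [Biwheel Lemma]}
\label{lem:biwheel}
A good edge with a noncubic end lies in an $R$-configuration.
\end{lem}
\begin{proof}
Proposition~\ref{prop:multiple} and Lemma~\ref{lem:square} give the following, for any good edge $vh$ with $h$ noncubic.
\begin{itemize}
\item[$(*)$] The vertex $v$ is cubic, and its two neighbours other than $h$ have a common noncubic neighbour $h'$. Each of the two is cubic, and is either a terminal or joined to $h'$ by a good edge.
\end{itemize}
Let $au$ be the given edge, with $u$ noncubic and, say, $u\in B$. Let $w$ be the vertex $h'$ that $(*)$ provides. Consider paths $v_1\dots v_k$ of $H$, with $a$ as an internal vertex, in which each $v_i$ is cubic and is joined to $u$ or $w$ by an edge that is good unless $v_i$ is a terminal. By $(*)$, there is one with $k=3$. Let $P$ be a longest one.

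Suppose that $v_1$ is not a terminal. Apply $(*)$ to the edge joining $v_1$ to $\{u,w\}$, and let $v_0$ be the neighbour of $v_1$ outside $\{u,w,v_2\}$. The only noncubic neighbour of $v_2$ is $u$ or $w$, so this is $h'$. Thus $v_0$ would extend $P$ if it were not on $P$. Hence $v_0=v_k$. But then $V(P)\cap A$ is plain, with neighbourhood $(V(P)\cap B)+u$ and surplus one, a contradiction. So $v_1$ is a terminal, and similarly so is $v_k$.

If $k$ is odd, the set $\{v_1,v_3,\dots,v_k\}$ has only as many neighbours as vertices. It omits $u$ and $w$, so this contradicts (\ref{eq:two}). Hence $k$ is even, and the partial biwheel with path $P$ and hubs $u,w$ is an $R$-configuration containing $au$.
\end{proof}

\begin{lem}{\sc [Ladder Lemma]}
\label{lem:ladder}
A good edge with two cubic ends lies in an $R$-configuration.
\end{lem}
\begin{proof}
Let $e=ab$ be the edge. If $e$ has no square, let $D$ be a domino with middle rung $e$. Otherwise, let $D$ be the domino of Lemma~\ref{lem:cubicsquare}, labelled as there. Extend $D$, by adding rungs at its ends, to a ladder $L$ in $H$ that is as long as possible subject to its internal rungs having cubic ends. Let its paths be $x_0\dots x_j$ and $y_0\dots y_j$. We claim that each external rung of $L$ has a cubic terminal as an end. Suppose that $f:=x_0y_0$ does not. By Lemma~\ref{lem:domino}, $f$ is good, and Proposition~\ref{prop:multiple} leaves two cases.

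\medskip\noindent
\underline{Case 1}: $f$ has a square, say at $x_0$.

\smallskip\noindent
The apex is a noncubic neighbour of $x_1$, so it is $x_2$. Hence $j=2$ and $L=D$. The same $4$-cycle is a square of the middle rung at $x_1$, so $D$ must be the domino of Lemma~\ref{lem:cubicsquare}. As $q$ is a cubic terminal, $f=bc$ and $x_2=w$, and the square is $cpwz$ for some $z$. Both ends of $f$ are cubic, and $p$ is not a terminal. So $z$ is a cubic terminal, by Lemma~\ref{lem:cubicsquare} applied to $f$. Now $p,q,z$ are distinct and $N(\{p,q,z\})=\{a,c,w\}$, which contradicts (\ref{eq:two}) since $n\ge4$.

\medskip\noindent
\underline{Case 2}: $f$ is the middle rung of a domino.

\smallskip\noindent
Write $N(x_0)=\{x,x_1,y_0\}$ and $N(y_0)=\{y,y_1,x_0\}$. The $j$ vertices of $L-x_j-y_j$ in the class of $x_0$ form a plain set. Its neighbours are among $x$ and the $j+1$ vertices of $L$ in the other class. So $x\notin V(L)$ by (\ref{eq:two}), and similarly $y\notin V(L)$. Then $x_1$ is not adjacent to $y$, so the external rungs of this domino are $x_1y_1$ and $xy$. The rung $xy$ extends $L$, a contradiction.

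\medskip
This proves the claim. If the two cubic terminals lie in different classes, then $L$ is an $R$-configuration. If both lie in $A$, say, then $A\cap V(L)$ has all of its $H$-edges in $L$, and so equals $A$ by (\ref{eq:two}). In that case $H=L$, all four ends of the external rungs are cubic terminals, and again $L$ is an $R$-configuration.
\end{proof}

\section{Properties of $R$-configurations}
\label{sec:properties}

We begin with a version of the `almost disjointness' proposition of \cite{kc20}.

\begin{prop}
\label{prop:disjoint}
Suppose that no $R$-configuration spans $G$, and let $K$ be an $R$-configuration. Then:
\begin{enumerate}[(i)]
\item each free corner of $K$ has a neighbour outside $K$ and is not a terminal, and
\item a vertex shared by $K$ and another $R$-configuration $K'$ is a free corner of both.
\end{enumerate}
\end{prop}
\begin{proof}
Let $u\in B$ and $w\in A$ be the free corners of $K$. By (\ref{eq:two}), $A\cap V(K)$ has a neighbour outside $K$, and this must be a neighbour of $w$. The neighbours of $A-V(K)$ lie in $(B-V(K))+u$, so $A-V(K)$ contains a terminal, again by (\ref{eq:two}). Thus $w$ is not a terminal. The same applies to $u$, and (i) follows.

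For (ii), it suffices to show that $K$ and $K'$ share no edge. If $uw$ is an edge of $H$, then it has no cubic end, by (i); so $uw\notin E(K')$. Let $Q$ be a $4$-cycle of $K'$ with an edge in $K$. Some end $z$ of that edge is not in $\{u,w\}$. Both neighbours of $z$ on $Q$ lie in $K$, and one of them is not in $\{u,w\}$, so the fourth vertex of $Q$ lies in $K$ too. As $Q$ avoids $uw$, all its edges are in $K$.

The $4$-cycles of a ladder or partial biwheel cover its edges, and can be listed so that consecutive ones share an edge. So if $K$ and $K'$ shared an edge, we would have $K'\subseteq K$, and by symmetry $K'=K$.
\end{proof}

The next lemma is a special case of a theorem of \cite{clm99}; we include a direct proof.

\begin{lem}
\label{lem:start}
The brick $G$ has an $R$-compatible edge.
\end{lem}
\begin{proof}
Suppose not. Each vertex meets at most two non-removable edges of $H$ and at most one forced edge, and terminals meet no forced edge. Hence $G$ is cubic, and the forced edges form the only perfect matching of $H-V(R)$.

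A bipartite graph with exactly one perfect matching has a vertex of degree one in each class, since otherwise it has an alternating cycle. Apply this to $H-V(R)$, and again after deleting the matched pair found. We obtain forced edges $xy$ and $x'y'$, with $x,x'\in A$, such that $N(x)=\{b_1,b_2,y\}$ and $N(x')\subseteq\{b_1,b_2,y,y'\}$. By (\ref{eq:two}), $N(\{b_1,b_2\})\ne\{x,x'\}$. So we may assume that $N(x')=\{b_1,y,y'\}$, and then $N(b_1)=\{x,x'\}$.

The edge $x'y$ is not forced. If it is private to a critical set $X\subseteq A$, then $x\notin X$, so $b_1\notin N(X-x')$, and $X=\{x'\}$ by Lemma~\ref{lem:critical}(ii). This set is plain. Hence $x'y$ is removable, and thus $R$-compatible, a contradiction.
\end{proof}

For an edge $e$ of $H$, let $X_e$ be the union of the plain critical subsets of $A$ to which $e$ is private. Define $Y_e\subseteq B$ in the same way. By Lemma~\ref{lem:critical}(i), each of $X_e$ and $Y_e$ is either empty or a plain critical set to which $e$ is private. By Lemma~\ref{lem:removable}(i), if $e$ is removable then every critical set to which $e$ is private lies in $X_e$ or in $Y_e$.

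\begin{lem}
\label{lem:closure}
Let $e=ab$ be removable, with $a\in X:=X_e$, and put $S:=N(X)-b$.
\begin{enumerate}[(i)]
\item If $P\subseteq A-a$ is critical, $|N(P)\cap S|\ge2$ and $P\cup X\ne A$, then $P\subseteq X$.
\item If $e$ lies in no $R$-configuration, then no vertex of $X$ lies in an $R$-configuration.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The set $P':=P\cup(X-a)$ is critical, and $S\subseteq N(P')$. If $X=\{a\}$ this holds because $|S|=2$; otherwise it follows from parts (ii) and (i) of Lemma~\ref{lem:critical}. By part (iii) of that lemma, $a$ has a neighbour outside $N(P')$, which can only be $b$. Thus $P'+a$ is a critical set to which $e$ is private, and so it lies in $X$.

(ii) Suppose that $z\in X$ lies in an $R$-configuration $K$, with free corner $w\in A$. The set $P:=(A\cap V(K))-w$ has neighbourhood $B\cap V(K)$ and contains exactly one terminal. So $P$ is critical and $P\cup X\ne A$. Since $e\notin E(K)$, we have $a\notin P$, and the two or more neighbours of $z$ in the graph $K$ lie in $N(P)\cap S$. By (i), $P\subseteq X$, although $X$ is plain.
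\end{proof}

\subsection{Proof of the $R$-configuration Theorem}
\label{sec:descent}

Call an edge {\it stray} if it is $R$-compatible and lies in no $R$-configuration. Our main task is to show that there are no stray edges. A {\it pocket} of a stray edge $e$ is one of the sets $X_e$ and $Y_e$ that has at least two vertices. By Lemmas~\ref{lem:biwheel} and \ref{lem:ladder}, a stray edge is not good, so {\it every stray edge has a pocket}. We say that a set is {\it anchored} if it contains both neighbours of some cubic terminal.

In the three claims below, $e=ab$ is a stray edge with a pocket $X$ containing $a$. We take $a\in A$, so that $X=X_e$, and put
\[
S:=N(X)-b=N(X-a).
\]
Thus $|S|=|X|+1$. As $e$ is not forced, $S$ contains at most one terminal.

An edge at a vertex $x\in X-a$ {\it points to $b$} if it is private to a critical set containing $b$. At most one edge at $x$ points to $b$. Indeed, the sets for two such edges would both omit a third neighbour of $x$, contrary to Lemma~\ref{lem:critical}(iv). By the same lemma, a vertex other than $x$ lies in $X_f$ for at most one edge $f$ at $x$.

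\begin{Claim}
\label{claim:step}
Let $x\in X-a$ be adjacent to the terminal in $S$, if there is one. Let $f=xy$ be an edge of $H$ such that $y$ is not a cubic terminal, $a\notin X_f$, and $f$ does not point to $b$. Then $f$ is stray, $X_f\subseteq X-a$, and $Y_f$ is unanchored and smaller than $X$.
\end{Claim}
\begin{proof}
Since $N(x)\subseteq S$, Lemma~\ref{lem:closure}(i) gives $X_f\subseteq X-a$. Hence $N(X_f)\subseteq S$, and $f$ is not forced, by Lemma~\ref{lem:removable}(ii).

Let $Y\subseteq B$ be any critical set to which $f$ is private; note that $b\notin Y$. We show that $Y\subseteq S$. Otherwise, both of the sets
\[
X_0:=(X-N(Y))+x\qquad\text{and}\qquad Y_0:=Y-N(X)
\]
are nonempty. They satisfy $N(X_0)\subseteq(N(X)-Y)+y$ and $N(Y_0)\subseteq N(Y)-X$. Writing $s:=|Y\cap N(X)|$ and $t:=|X\cap N(Y)|$, we get
\[
\sigma(X_0)\le2-s+t\qquad\text{and}\qquad\sigma(Y_0)\le2+s-t.
\]
By (\ref{eq:two}), $s=t$ and equality holds in both. So $X_0$ is critical, and its neighbourhood $(N(X)-Y)+y$ contains $b$. Hence $a\in X_0$. But $f$ is private to $X_0$, so $a\in X_f$, a contradiction.

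If $f$ were non-removable, some such $Y$ would contain a terminal. This would be the only terminal in $S$, and it would equal $y$, as it is adjacent to $x$. Then $Y-y$ would be plain, so $Y=\{y\}$ by Lemma~\ref{lem:critical}(ii), and $y$ would be a cubic terminal. Thus $f$ is $R$-compatible. It is stray, because $x$ lies in no $R$-configuration by Lemma~\ref{lem:closure}(ii).

Finally, $Y_f$ is a subset of $S$ that omits two neighbours of $x$, so $|Y_f|\le|S|-2<|X|$. If a cubic terminal had both neighbours in $S$, it would lie in the plain set $X$, by Lemma~\ref{lem:closure}(i). So $Y_f$ is unanchored.
\end{proof}

\begin{Claim}
\label{claim:anchored}
Every pocket is anchored.
\end{Claim}
\begin{proof}
Otherwise, let $X$ be a smallest unanchored pocket, over all stray edges and both classes. As $S=N(X-a)$, we can choose $x$ as in Claim~\ref{claim:step}. Among the three or more edges at $x$, some edge $f=xy$ has $a\notin X_f$ and does not point to $b$. Since $a\notin X_f$, the edge $f$ is not private to $X$. So $y$ has two neighbours in the unanchored set $X$, and is not a cubic terminal. By Claim~\ref{claim:step}, $f$ is stray, and any pocket of $f$ is unanchored and smaller than $X$. This contradicts the choice of $X$.
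\end{proof}

\begin{Claim}
\label{claim:square}
The edge $e$ has a square $atxp$ at $a$ in which $t$ is a cubic terminal, $x$ is not a terminal, and $xp$ is a stray edge with a pocket containing $p$.
\end{Claim}
\begin{proof}
By Claim~\ref{claim:anchored}, some cubic terminal $t$ has $N(t)=\{x,x'\}\subseteq X$. We may assume that $x\ne a$. Then $t$ is the only terminal in $S$.

Let $f\ne xt$ be an edge at $x$. Lemma~\ref{lem:critical}(ii), applied to the neighbour $t$, shows that
\begin{equation}
\label{eq:partner}
\text{every critical subset of $A$ to which $f$ is private equals $\{x\}$ or contains $x'$.}
\end{equation}
Suppose that $x'\notin X_f$ and that $f$ does not point to $b$. Then $X_f\subseteq\{x\}$. By Claim~\ref{claim:step}, $f$ is stray and its pocket $Y_f$ is unanchored, contrary to Claim~\ref{claim:anchored}. So each such $f$ has $x'\in X_f$ or points to $b$, and each alternative holds for at most one $f$. Consequently,
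\[
N(x)=\{t,p,r\},\quad\text{where $x'\in X_{xr}$ and $xp$ points to $b$.}
\]

There is also an edge $x'r'\ne x't$ with $x\in X_{x'r'}$. If $x'\ne a$ this follows by the same argument, and if $x'=a$ we take $e$. The plain critical set $T:=X_{xr}\cap X_{x'r'}$ contains $x$ and $x'$, and both $xr$ and $x'r'$ are private to it. So $t,r,r'$ are distinct, and none has a neighbour in $T-x-x'$. By (\ref{eq:two}), $T=\{x,x'\}$. Hence $N(T)=\{t,p,r,r'\}$ and $N(x')=\{t,p,r'\}$.

If $x'\ne a$, then $x'p$ points to $b$, just as $xp$ does. The two critical sets involved both contain $b$ and both omit $t$. Since $b\ne p$, this contradicts Lemma~\ref{lem:critical}(iv). So $x'=a$, and $atxp$ is a square of $e$ at $a$.

As $p$ is adjacent to $x'$, it follows from (\ref{eq:partner}) that $\{x\}$ is the only critical subset of $A$ to which $xp$ is private. This set is plain and has just one terminal neighbour, so $xp$ is $R$-compatible by Lemma~\ref{lem:removable}. It is stray by Lemma~\ref{lem:closure}(ii). Since it points to $b$, the set $Y_{xp}$ contains both $p$ and $b$, and is a pocket.
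\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conf}]
Suppose that there is a stray edge $e=ab$, with a pocket containing $a$. Let $atxp$ be the square given by Claim~\ref{claim:square}. Apply the claim again, to the edge $px$ and its pocket containing $p$. We obtain a square $pt'yz$ of $px$ at $p$, where $t'$ is a cubic terminal and $y$ is not a terminal. Now $a$ is a non-terminal in $N(p)-x=\{t',z\}$, so $z=a$. Likewise $y$ is a non-terminal in $N(a)-p=\{t,b\}$, so $y=b$. The ladder with rungs $tx$, $ap$ and $bt'$ is therefore an $R$-configuration, with free corners $b$ and $x$. It contains $e$, a contradiction.

Thus every $R$-compatible edge lies in an $R$-configuration. By Lemma~\ref{lem:start}, there is at least one $R$-configuration $K$. It remains to consider a removable edge $e$ that is forced. By Lemma~\ref{lem:removable}(ii), $b_1,b_2\in N(X_e)$. One of $b_1$ and $b_2$ has all its neighbours in $K$, so $X_e$ meets $K$. By Lemma~\ref{lem:closure}(ii), $e$ lies in an $R$-configuration.
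\end{proof}

\section{Strictly $R$-thin Edge Theorem}
\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n=2$ then $G=K_4$. Suppose that $n=3$. Each of the two non-terminals is adjacent to the whole of the opposite class, and each terminal is adjacent to a terminal of the opposite class. So $G$ has a spanning subgraph $\overline{C_6}$ in which $R$ is a removable doubleton. By Lemma~\ref{lem:surplus}, deleting any further edge would leave a simple $R$-brick, and that edge would be strictly $R$-thin. Hence $G$ is the prism $\overline{C_6}$.

Now let $n\ge4$. Call an edge of $H$ {\it outer} if it lies in no $R$-configuration. By Theorem~\ref{thm:conf}, there is an $R$-configuration, and no outer edge is removable.

Suppose that some $R$-configuration $K$, with external edges $au$ and $bw$, spans $G$. Then $R=\{aw,bu\}$, and the only possible edge of $H$ outside $K$ is $uw$. Such an edge would be removable, as $K$ is matching covered; it would also be outer, as neither of its ends would be cubic. So $H=K$, and $G$ is a truncated biwheel, a prism or a M\"obius ladder.

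We may thus assume that Proposition~\ref{prop:disjoint} applies. Each $R$-configuration contains exactly one terminal of each class, and shares neither with another $R$-configuration. So there are at most two, and we choose notation so that the $i$th one, $K_i$, has external edges $a_iu_i$ and $b_iw_i$. These edges are non-removable, as $a_i$ and $b_i$ are cubic terminals. Lemma~\ref{lem:removable}(iii) now yields the following.
\begin{enumerate}[(a)]
\item A vertex in no $R$-configuration has at most two neighbours, and so is a cubic terminal. In particular, all four terminals are cubic.
\item A free corner meets at most one outer edge, and meets none if it lies in two $R$-configurations.
\end{enumerate}
Recall that the other vertices of an $R$-configuration meet no outer edge.

\medskip\noindent
\underline{Case 1}: $K_1$ is the only $R$-configuration.

\smallskip\noindent
By (a), $V(G)=V(K_1)\cup\{a_2,b_2\}$. Each free corner has a neighbour outside $K_1$, so by (b) the outer edges at the free corners are exactly $u_1a_2$ and $w_1b_2$. The second neighbour of $a_2$ must be $b_2$. Hence $G$ is a staircase or a pseudo-biwheel.

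\medskip\noindent
\underline{Case 2}: There are two $R$-configurations, $K_1$ and $K_2$.

\smallskip\noindent
By (a), they cover $V(G)$. Each of $H$, $K_1$ and $K_2$ has equally many vertices in $A$ and in $B$, so $K_1$ and $K_2$ share both free corners or neither. If they share both, there is no outer edge, by (b), and $G$ is in a family of type~I. Otherwise, each free corner meets exactly one outer edge, and this edge leads to a free corner of the other $R$-configuration. The outer edges are then $u_1w_2$ and $w_1u_2$, and $G$ is in a family of type~II.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
By Theorem~\ref{thm:main}, we may assume that the brick $G$ is in family (v), (ix) or (xi), with $K_1$ a partial biwheel of order at least eight. In case (v), let $K_2$ stand for the edge $a_2b_2$. Let $R'$ consist of the two edges outside $K_1$ at its hubs. Then $G-R'$ is the disjoint union of $K_1$ and $K_2$, together with the edges $a_1a_2$ and $b_1b_2$. This graph is connected and bipartite. It is matching covered, because each $K_i$ is matching covered and each $K_i-a_i-b_i$ has a perfect matching.

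So $G$ is an $R'$-brick, and by hypothesis it has no strictly $R'$-thin edge. The hubs of $K_1$ are noncubic ends of edges of $R'$. By the last sentence of Theorem~\ref{thm:main}, $G$ is then in one of the families (i)--(iii), which are among the eight.
\end{proof}

\end{document}
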